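\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[T1]{fontenc}
\newcommand{\dd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title{Explicit Polynomial Constraints of the Embedding Theory:\\
Their Algebra and the Origin of the Einstein Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the canonical description of Regge-Teitelboim gravity without
additionally imposed conditions. Its fourth constraint has so far been given
either implicitly or with the help of auxiliary fields. We find it explicitly
in the original variables: it is the discriminant of an $8\times8$ matrix.
For a generic surface it is an irreducible polynomial of degree 26 in the
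momenta, and this degree cannot be lowered. The cubic relation between
momentum and velocity is inverted by a rational formula. We obtain the exact
constraint algebra with explicit rational structure functions and prove that
the brackets vanish on the whole constraint surface, with no genericity
assumption. We also connect this formalism with the one in which the Einstein
constraints are imposed by hand. The constraint surface intersects itself,
and the constraints of two regular sheets are in involution on their
intersection if and only if the four Einstein constraints hold.
\end{abstract}

\newpage

\section{Introduction}
The description of gravity proposed by Regge and Teitelboim \cite{regge}
takes its kinematics from string theory. Space-time is a surface $y^a(x^\mu)$
in Minkowski space $R^{1,9}$, where $\mu=0,\dots,3$ and $a=0,\dots,9$, and it
carries the induced metric
\begin{equation}\label{ind}
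g_{\mu\nu}=\eta_{ab}\,\dd_\mu y^a\,\dd_\nu y^b,\qquad
\eta_{ab}=\mathrm{diag}(+,-,\dots,-).
\end{equation}
Ten dimensions suffice for a local isometric embedding of any analytic 4D
metric \cite{friedman}. The approach is known as the embedding theory, or
geodetic brane gravity. It has been discussed since \cite{deser}, largely
because the flat ambient space may help in quantization.

If (\ref{ind}) is substituted into the Einstein-Hilbert action, variation of
$y^a$ gives, in the absence of matter,
\begin{equation}\label{rt}
\dd_\mu\bigl(\sqrt{-g}\,G^{\mu\nu}\dd_\nu y^a\bigr)=0 .
\end{equation}
These equations have more solutions than those of GR. One may keep all of
them, which gives the ``full'' embedding theory. One may instead add the
Einstein constraints $G^{0\mu}=0$, which generically leads back to GR
\cite{regge,pf}. This second version is called RT-GR. Its canonical structure
is known completely: there are eight explicit first-class constraints
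\cite{pf,ps}.

The full theory has four constraints, and the fourth one has long been an
obstacle \cite{frtap}, because the momentum is related to the velocity by a
system of cubic equations. Davidson and Karasik \cite{dk,kd} avoided this
system by adding a field $\la$ and a pair of second-class constraints. They
obtained the usual hypersurface deformation algebra in Dirac brackets,
assuming that $\la$ is not an eigenvalue of a certain matrix. Paston,
Semenova, Franke and Sheykin \cite{psfs} kept the original variables, defined
the fourth constraint implicitly, and proved that the algebra closes. Their
structure functions are implicit as well. Both treatments exclude
$G^{00}=0$, and hence all solutions of the Einstein equations.

Later analyses use larger phase spaces \cite{ccr,acr,pz}. In \cite{pz} the
implicit constraint reappears when the extra variables are eliminated, and
the same cubic system makes the Hamiltonian of \cite{pss} implicit. The
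relation between the canonical formalisms of the full theory and of RT-GR was
stated as an open question in \cite{pz}. The aim of this paper is to remove
the implicit functions and to answer that question.

Section~\ref{kan} collects the necessary formulas. In Section~\ref{expl} we
find the fourth constraint as a polynomial, show that its degree is minimal,
and solve the cubic system on the constraint surface. In Section~\ref{alg} we
compute the algebra and prove its closure without the restrictions of
\cite{kd,psfs}. In Section~\ref{ein} we derive the eight constraints of RT-GR
from the self-intersection of the constraint surface of the full theory.

\section{Canonical formalism of the full theory}\label{kan}
From now on all geometric quantities refer to a spacelike surface
$x^0=const$, and $i,k,l=1,2,3$. A dot between vectors denotes contraction
with $\eta_{ab}$. The tangent vectors are $e_i=\dd_iy$, and indices are moved
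with the negative definite metric $g_{ik}=e_i\cdot e_k$. The normal space $V$
is seven-dimensional and Lorentzian, and $\Pi_\perp$ is the projector onto
it. We put
\begin{equation}\label{defs}
\begin{gathered}
b_{ik}=\Pi_\perp\dd_i\dd_ky,\qquad
Y^{ik}=2\sqrt{-g}\,\bigl(g^{ik}b^l_l-b^{ik}\bigr),\\
B=b_{ik}\otimes Y^{ik},\qquad \beta=\tr B ,
\end{gathered}
\end{equation}
where $(u\otimes u')v=u\,(u'\cdot v)$. Thus $B$ is a self-adjoint operator on
$V$. Let $\na_i$ be the covariant derivative of tensor densities, followed by
the projection $\Pi_\perp$ on each ambient index. The Gauss and Codazzi
equations give
\begin{equation}\label{gc}
\beta=2\sqrt{-g}\,R,\qquad \na_kY^{ik}=0,
\end{equation}
where $R$ is the scalar curvature of $g_{ik}$. All fields are assumed smooth,
and all test functions have compact support.

Write $\Pi_\perp\dot y=Nn$ with $N>0$ and $n^2=1$. We allow both time
orientations of $n$. Up to a constant factor and a surface term, the
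Lagrangian is \cite{pf,psfs}
\begin{equation}\label{lag}
L=\frac12\int d^3x\,N\,(n\cdot Bn+\beta).
\end{equation}
The momentum $\pi=\delta L/\delta\dot y$ has no tangential part, which gives
three constraints
\begin{equation}\label{phi}
\Phi_i=\pi\cdot e_i\approx0 .
\end{equation}
Its normal part $p=\Pi_\perp\pi$ is
\begin{equation}\label{mom}
p=(B-\chi)n,\qquad \chi=\tfrac12(n\cdot Bn-\beta),\qquad n^2=1 .
\end{equation}
We call $p$ \emph{admissible} if (\ref{mom}) has a real solution $n\in V$.
The fourth constraint must express admissibility. The canonical Hamiltonian
vanishes, since $L$ is homogeneous of degree one in $\dot y$. In this
notation the Einstein constraints are \cite{pf,ps}
\begin{equation}\label{einst}
\chi=0,\qquad \na_k\bigl(n\cdot Y^{ik}\bigr)=0 .
\end{equation}

We shall need two characteristic polynomials,
\begin{equation}\label{QT}
Q(\la)=\det(\la-B),\qquad T(\la)=\det(\la-B_\perp),
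\end{equation}
where $B_\perp=(1-n\otimes n)B$ acts on the six-dimensional orthogonal
complement of $n$ in $V$. We call $n$ \emph{nondegenerate} if $T(\chi)\ne0$.
The matrix inverted in \cite{psfs} is $(1-n\otimes n)B-\chi$, taken on all of
$R^{1,9}$. Its determinant is $\chi^4\,T(\chi)$, so that work covers
nondegenerate $n$ with $\chi\ne0$. In \cite{kd} one needs $Q(\chi)\ne0$. This
also excludes $\chi=0$, because the rank of $B$ is at most six.

\section{The explicit form of the fourth constraint}\label{expl}
In this section the point $x$ is fixed, and $\beta$ is treated as a variable
independent of $B$.

Let us add one spacelike direction to $V$. On $V\oplus\mathbb R$ we use the
scalar product $\langle(v,t),(v',t')\rangle=v\cdot v'-tt'$ and define the
self-adjoint operator
\begin{equation}\label{M}
M=\begin{pmatrix}B&-p\\ \bar p&-\beta\end{pmatrix},
\end{equation}
where $\bar p$ is the row $v\mapsto p\cdot v$. The vector $\hat n=(n,1)$ is
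null exactly when $n^2=1$. The equation $M\hat n=\la\hat n$ reads
\begin{equation}\label{eig}
p=(B-\la)n,\qquad p\cdot n-\beta=\la .
\end{equation}
For $n^2=1$ the first equation turns the second into $\la=\chi$. Hence
\emph{the cubic system (\ref{mom}) says precisely that $(n,1)$ is a null
eigenvector of $M$.}

Such an eigenvector forces a repeated eigenvalue, as in the familiar
classification of energy-momentum tensors \cite{he}. Indeed, $M$ preserves
the line of $\hat n$ and the hyperplane $\hat n^\perp$, which contains this
line. It acts as $\chi$ both on the line and on the quotient of the whole
space by $\hat n^\perp$. The quotient $\hat n^\perp/\hat n$ is represented by
the vectors $(v,0)$ with $v\cdot n=0$, and for them
$M(v,0)=(B_\perp v,0)+(n\cdot Bv)\,\hat n$. Therefore, for admissible $p$,
\begin{equation}\label{fact}
P(\la)\equiv\det(\la-M)=(\la-\chi)^2\,T(\la).
\end{equation}
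So the discriminant of $P$ vanishes. If $\mu_1,\dots,\mu_8$ are the
eigenvalues of $M$, squaring their Vandermonde determinant gives the
constraint in the form
\begin{equation}\label{Delta}
\boxed{\;\Delta\equiv\prod_{I<J}(\mu_I-\mu_J)^2
=\det\bigl(\tr M^{I+J-2}\bigr)_{I,J=1}^{8}\approx0\;}
\end{equation}
It is a polynomial in $p$, $B$ and $\beta$.

Expanding the bordered determinant, a standard step in the theory of secular
equations \cite{golub}, we have for every $p$
\begin{equation}\label{PQ}
P(\la)=(\la+\beta)Q(\la)+F(\la),\qquad F(\la)=p\cdot\adj(\la-B)\,p ,
\end{equation}
where $\adj$ is the adjugate matrix. Up to conventions, the two equations
containing $\la$ in \cite{dk,kd} are $P/Q=0$ and $\dd_\la(P/Q)=0$, so a double
root is already latent there. Eliminating a double root by a discriminant is
classical \cite{gkz}. What has to be shown is that (\ref{Delta}) has no
spurious factors, determines the velocity, and is first class.

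Let us find the gradient of $\Delta$. For distinct eigenvalues
$\dd\Delta/\dd\mu_I=\Delta\,P''(\mu_I)/P'(\mu_I)$ and
$\det P'(M)=(-1)^{28}\Delta=\Delta$. Hence $d\Delta=\tr(X\,dM)$ with
\begin{equation}\label{X}
X=P''(M)\,\adj P'(M)\equiv\begin{pmatrix}E&-z\\ \bar z&-r\end{pmatrix},
\end{equation}
and by continuity this holds for all $M$. Equation (\ref{X}) defines a
self-adjoint operator $E$, a vector $z$ and a scalar $r$, all polynomial, and
\begin{equation}\label{dD}
d\Delta=\tr(E\,dB)-2z\cdot dp+r\,d\beta .
\end{equation}

The operator $X$ commutes with $M$. It is traceless, $\tr E=r$, since a
common shift of the eigenvalues does not change $\Delta$. By Jacobi's
theorem, each $2\times2$ minor of $\adj P'(M)$ is $\pm\Delta$ times a
$6\times6$ minor of $P'(M)$. By the Cauchy-Binet formula, the $2\times2$
minors of $X$ are then divisible by $\Delta$. Consequently
\begin{equation}\label{Z}
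rE-z\otimes z=\Delta\,Z,\qquad r^2-z^2=\Delta\tr Z ,
\end{equation}
where the first identity defines a \emph{polynomial} matrix $Z$ and the
second is its trace.

For admissible $p$ the value of $r$ is
\begin{equation}\label{r}
r=-4\,Q(\chi)\,T(\chi)^3\disc T .
\end{equation}
To see this, note that by (\ref{PQ}) the shift $\beta\to\beta+\ep$ adds
$\ep Q$ to $P$. If $T(\chi)\ne0$, the double root in (\ref{fact}) splits into
two roots with squared difference $-4\ep Q(\chi)/T(\chi)+o(\ep)$. The product
of the other factors of $\Delta$ tends to $T(\chi)^4\disc T$. The case
$T(\chi)=0$ follows by continuity in $\beta$ at fixed $n$ and $B$.

Now let $\Delta=0$ and $r\ne0$. By (\ref{Z}),
$X(v,t)=(z\cdot v-rt)\,(z/r,1)$, and the vector $(z/r,1)$ is null. It spans
the image of $X$, so it is an eigenvector of $M$. Therefore $p$ is
admissible, and
\begin{equation}\label{n}
n=\frac zr
\end{equation}
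solves (\ref{mom}). There is no other solution. Indeed, for any solution,
(\ref{fact}) and (\ref{r}) show that $\chi$ is the only multiple root of $P$
and that $B-\chi$ is invertible. This fixes $\chi$ and then $n$.

Next we show that $\Delta$ cannot be simplified. Suppose that $B$ has seven
distinct eigenvalues $\beta_j$, possibly complex. This is the generic case.
The quadratic form $(K^i_i)^2-K_{ik}K^{ik}$ on symmetric tensors is
nondegenerate, and diagonalizing it gives examples of $b_{ik}$ for which $B$
has one zero eigenvalue and six nonzero ones of arbitrary magnitudes.

We pass to complex $p$ and $n$, for which the algebraic statements above
remain true. The eigenvectors of $B$ form an orthogonal basis, so none of
them is null. In the normalized basis
$F=\sum_jp_j^2\,Q(\la)/(\la-\beta_j)$. By Lagrange interpolation, $F$ can be
any polynomial of degree at most six. Thus the roots of $P$ can be chosen
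freely, except that their sum is fixed.

If $\Delta=0$, then $M$ has a complex null eigenvector. Either some
eigenspace has dimension at least two, and so contains a null vector, or
there is an eigenvector of the form $(M-\mu)v$ with eigenvalue $\mu$, which
is null by self-adjointness. The last component of this eigenvector is
nonzero, since $B$ has no null eigenvectors. Hence the complex zero set of
$\Delta$ is the image of the quadric $n^2=1$ under the map (\ref{mom}).

This quadric is irreducible, so its image is irreducible, and $\Delta$ is a
power of an irreducible polynomial in $p$. Choose $P$ with six simple roots
and one double root different from all $\beta_j$. Then $r\ne0$ by (\ref{r}),
and $\dd\Delta/\dd p=-2rn\ne0$. So the power is one.

Any open piece of the real hyperboloid $n^2=1$ is Zariski dense in the
quadric. By the Nullstellensatz, a polynomial in $p$ that vanishes on the
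corresponding momenta is divisible by $\Delta$. The same density shows that
$r\ne0$ for almost all real $n$. Moreover, the admissible $p$ are exactly
those for which $M$ has a real null eigenvector, and they form a closed set
because the set of null directions is compact. So this set is the closure of
the real set $\{\Delta=0,\ r\ne0\}$.

Finally, replace a generic $p$ by $tp$ and let $t\to\infty$. By (\ref{PQ}),
six roots of $P$ tend to the distinct roots of $F$, and the other two behave
as $\pm it\sqrt{p^2}$. Thirteen differences of roots grow linearly, while the
rest have nonzero limits. Hence $\Delta$ grows as $t^{26}$.

We have obtained the first result. \emph{Every admissible momentum satisfies
$\Delta=0$. If $\Delta=0$ and $r\ne0$, the system (\ref{mom}) has the unique
solution (\ref{n}). When $B$ has simple spectrum, these momenta are dense
among the admissible ones, $\Delta$ is irreducible of degree 26 in $p$, and
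every polynomial constraint on $p$ is a multiple of $\Delta$.}

The construction of $M$ does not depend on the ambient dimension, which
allows a check by hand. For a closed Friedmann model in $R^{1,4}$ the matrix
$M$ is $3\times3$, $B=\mathrm{diag}(0,\beta)$, and
$\Delta=4(\beta^2-p^2)^3-27(\beta p^2-p\cdot Bp)^2$. Substituting
$n=(\cosh\theta,\sinh\theta)$ into (\ref{mom}) gives $\beta^2-p^2=3\chi^2$
and $\beta p^2-p\cdot Bp=-2\chi^3$, so that $\Delta=0$.

\section{The algebra of the constraints}\label{alg}
We restore $\beta=\tr B$ and use the sign convention of \cite{psfs},
$\{\pi_a(x),y^b(\tilde x)\}=\delta_a^b\,\delta(x-\tilde x)$. For a scalar
density $f$ we write $f_\si=\int d^3x\,\si f$, where $\si$ has the
complementary weight. The functional $\Phi_\xi=\int d^3x\,\xi^i\Phi_i$
generates spatial diffeomorphisms \cite{pf}. The entries of $M$ have weight
one, so $\Delta$ has weight 56, and
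\begin{equation}\label{diff}
\{\Phi_\xi,\Phi_{\xi'}\}=-\Phi_{[\xi,\xi']},\qquad
\{\Phi_\xi,\Delta_\ga\}=\int d^3x\,\ga\,
\bigl(\xi^k\dd_k\Delta+56\,\Delta\,\dd_k\xi^k\bigr).
\end{equation}

We compute the remaining bracket for an arbitrary scalar density $f(p,B)$
invariant under rotations of the frame in $V$. Define a vector $u$ and a
self-adjoint operator $C$ by
\begin{equation}\label{df}
df=u\cdot dp+\tr(C\,dB).
\end{equation}
Then $\delta f_\si/\delta\pi=\si u$ is a normal vector. For two such
densities
\begin{equation}\label{br}
\{f_\si,f'_\ga\}=\int d^3x\,
\bigl(\ga\,\delta_{\si u}f'-\si\,\delta_{\ga u'}f\bigr),
\end{equation}
where $\delta_\ep$ is the variation under a normal displacement
$\delta y=\ep$ at fixed $\pi$.

We take components in an orthonormal normal frame whose vectors $\nu$ vary as
$\delta\nu=-(\nu\cdot\na_i\ep)\,e^i$. Varying $e_i\cdot e_k$,
$\nu\cdot\pi$ and $\nu\cdot\dd_i\dd_ky$, we get
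\begin{equation}\label{var}
\begin{gathered}
\delta_\ep g_{ik}=-2\,\ep\cdot b_{ik},\qquad
\delta_\ep p=-\Phi^i\na_i\ep,\\
\delta_\ep b_{ik}=\na_i\na_k\ep-(\ep\cdot b_{kl})\,b^l_i .
\end{gathered}
\end{equation}
Since $B$ is quadratic in $b_{ik}$, it follows that
\begin{equation}\label{varf}
\delta_\ep f=2\,(CY^{ik})\cdot\na_i\na_k\ep-\Phi^i\,u\cdot\na_i\ep+\dots,
\end{equation}
where the omitted terms contain no derivatives of $\ep$.

For $f'=f$ the omitted terms are proportional to $\si\ga$ and cancel in
(\ref{br}). With the notation
\begin{equation}
\omega_i=\si\,\dd_i\ga-\ga\,\dd_i\si=\si\na_i\ga-\ga\na_i\si ,
\end{equation}
the integrand becomes
\[
u^2\,\Phi^i\omega_i-2\,(u\cdot CY^{ik})\,\na_k\omega_i
-4\,\omega_i\,(CY^{ik})\cdot\na_ku .
\]
We integrate the middle term by parts and use $\na_kY^{ik}=0$. This gives the
exact formula
\begin{equation}\label{master}
\{f_\si,f_\ga\}=\int d^3x\,\omega_i
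\Bigl[u^2\,\Phi^i+2\,Y^{ik}\cdot\bigl((\na_kC)u-C\,\na_ku\bigr)\Bigr].
\end{equation}

For $f=\Delta$, Eq.~(\ref{dD}) gives $u=-2z$ and $C=E+r$. Therefore
\begin{equation}\label{DD}
\begin{gathered}
\{\Delta_\si,\Delta_\ga\}=4\int d^3x\,\omega_i
\bigl(z^2\,\Phi^i-Y^{ik}\cdot U_k\bigr),\\
U_k=(\na_kC)z-C\,\na_kz .
\end{gathered}
\end{equation}
By the Leibniz rule, $r^2U_k=r\,\bigl(\na_k(rC)\bigr)z-rC\,\na_k(rz)$. This
expression is linear in $rC$, and by (\ref{Z})
$rC=z\otimes z+r^2+\Delta Z$. The part $z\otimes z+r^2$ contributes
$(z^2-r^2)(r\na_kz-z\na_kr)$. Using (\ref{Z}) once more, we find
\begin{equation}\label{U}
\begin{split}
r^2U_k={}&r\,Zz\;\na_k\Delta\\
&+\Bigl[r(\na_kZ)z-Z\,\na_k(rz)-(r\na_kz-z\na_kr)\tr Z\Bigr]\,\Delta .
\end{split}
\end{equation}

Equations (\ref{DD}) and (\ref{U}) are identities on the whole phase space.
Where $r\ne0$, they express the bracket linearly through $\Phi_i$, $\Delta$
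and $\na_k\Delta$. By (\ref{Z}), on the surface $\Delta=0$ the condition
$r\ne0$ is equivalent to $\dd\Delta/\dd p\ne0$. So the structure functions
are regular wherever the constraint is.

The zeros of $r$ do not spoil the closure. Let $\Delta(x)=0$ for all $x$.
By (\ref{U}), the continuous field $U_k$ vanishes on the closure of the set
of points where $r\ne0$. On the remaining open set $r\equiv0$. There
(\ref{Z}) gives $z\otimes z\equiv0$, so $z\equiv0$ and again $U_k=0$.

This proves the second result. \emph{The explicit constraints $\Phi_i$ and
$\Delta$ obey the algebra (\ref{diff}), (\ref{DD}), (\ref{U}). All their
Poisson brackets vanish on every configuration that satisfies them, with no
condition on $\chi$, $B$ or $T$.}

At zeros of $r$ the polynomial $\Delta$ does not generate any motion, and one
has to use a function that defines a single sheet of the constraint surface.
Consider the stationary points of $p\cdot n-\frac12(n\cdot Bn+\beta)$ on the
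hyperboloid $n^2=1$. They satisfy $p=(B-\la)n$ for some $\la$, and the
Hessian is $\la-B_\perp$. A nondegenerate solution of (\ref{mom}) is thus a
nondegenerate stationary point with $\la=\chi$. By the implicit function
theorem it extends uniquely to a smooth stationary point $n(p,B)$ for all
nearby $p$ and $B$. The stationary value
\begin{equation}\label{H}
H=p\cdot n-\tfrac12(n\cdot Bn+\beta)=\chi-\la
\end{equation}
vanishes exactly when $n(p,B)$ solves (\ref{mom}).

By stationarity, the differential of $H$ has
\begin{equation}\label{uC}
u=n,\qquad C=-\tfrac12(1+n\otimes n).
\end{equation}
Since $n^2=1$, we have $(\na_kC)n=C\na_kn=-\frac12\na_kn$, and
(\ref{master}) reduces to
\begin{equation}\label{HH}
\{H_\si,H_\ga\}=\int d^3x\,\omega_i\,\Phi^i .
\end{equation}
This is the hypersurface deformation bracket. For $Q(\chi)\ne0$ it is
equivalent to the Dirac bracket result of \cite{kd}. The present derivation
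needs only $T(\chi)\ne0$, so it also applies at $\chi=0$. We use this in
Section~\ref{ein}.

Near a point with $\Delta=0$ and $r\ne0$, both $\Delta$ and $H$ are regular
equations of the same hypersurface, so $\Delta=cH$ with $c\ne0$. Treating
$\beta$ as independent, we have $\dd H/\dd\beta=-\frac12$, and hence
$r=-\frac12c+O(H)$ and $-\Delta/2r=H+O(H^2)$. The rational constraint
$-\Delta/2r$ therefore obeys (\ref{HH}) up to terms quadratic in the
constraints. For $r\ne0$ the generalized Hamiltonian takes the explicit form
\begin{equation}\label{gen}
H^{\rm gen}=\int d^3x\,\Bigl(N^i\Phi_i-N\frac{\Delta}{2r}\Bigr).
\end{equation}
It gives $\dot y\approx N^ie_i+Nz/r$, so $N$ and $N^i$ are the lapse and the
shift.

A cosmological constant or a minimally coupled scalar field is easily added.
In Hamiltonian form it contributes $-N\rho-N^ij_i$ to the Lagrangian density,
where $\rho$ contains no derivatives of the metric and
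$\{\rho_\si,\rho_\ga\}=\int d^3x\,\omega_ij^i$. The constraints (\ref{phi})
become $\Phi_i+j_i$, and Section~\ref{expl} applies with
$\beta=\tr B-2\rho$. The displayed terms of (\ref{varf}) are unchanged, and
the square bracket in (\ref{master}) acquires the term
$4(\dd f/\dd\beta)^2j^i$. As a result, $z^2\Phi^i$ in (\ref{DD}) is replaced
by $z^2(\Phi^i+j^i)+\Delta\,j^i\tr Z$, and the algebra still closes.

\section{The origin of the Einstein constraints}\label{ein}
We return to the vacuum case and recall the formalism of RT-GR. It assumes
that the six vectors $b_{ik}$ span a non-null hyperplane $W\subset V$. Let
$w\in V$ be its unit normal, with $w^2=\zeta=\pm1$. Then $Bw=0$, and $B$ is
invertible on $W$. Define $\psi$, a symmetric $\pi^{ik}$ and $m\in W$ by
\begin{equation}\label{dec}
p=-2\pi^{ik}b_{ik}+\zeta\psi\,w,\qquad Bm=-2\pi^{ik}b_{ik}.
\end{equation}
The constraints of RT-GR are
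\begin{equation}\label{eight}
\Phi_i,\qquad \psi=p\cdot w,\qquad
\mathcal H^0=\tfrac12(p\cdot m-\beta),\qquad
\Psi^i=\Phi^i+2\na_k\pi^{ik}.
\end{equation}
It was shown in \cite{ps} that these eight constraints are first class.

Since $Q(0)=0$, Eq.~(\ref{r}) shows that all Einsteinian data lie in the
singular set $r=0$ of the full theory. To see what distinguishes them there,
let us call a configuration $(y,\pi)$ with $\Phi_i=0$ \emph{double} if
(\ref{mom}) has two smooth nondegenerate solutions with $n_+(x)\ne n_-(x)$ at
every point of the region considered. Two sheets of the surface $\Delta=0$
pass through such a configuration. Their functions (\ref{H}) will be denoted
by $H^+$ and $H^-$. Each of them obeys (\ref{HH}), and we ask when they are
also in involution with each other.

Distinct unit timelike vectors have $\kappa=n_+\cdot n_-\ne1$. Hence the
eigenvectors $(n_\pm,1)$ of $M$ are not orthogonal, and they belong to the
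same eigenvalue $\chi$. Subtracting the two equations (\ref{mom}), we find
\begin{equation}\label{ell}
B\ell=\chi\ell,\qquad \ell=n_+-n_-,\qquad \ell^2=2(1-\kappa)\ne0 .
\end{equation}
After integration by parts, (\ref{br}) takes the form
$\{H^+_\si,H^-_\ga\}=\int d^3x\,\ga\,\mathcal D\si$, where $\mathcal D$ is a
differential operator of order at most two. By (\ref{varf}) and (\ref{uC}),
the coefficient of $\na_i\na_k$ in it is
\begin{equation}\label{symb}
2\,Y^{ik}\cdot(C_-n_+-C_+n_-)=(\kappa-1)\,Y^{ik}\cdot\ell .
\end{equation}
If the bracket vanishes for all $\si$ and $\ga$, then $Y^{ik}\cdot\ell=0$.
Hence $B\ell=0$, and (\ref{ell}) gives $\chi=0$. So involution requires the
first Einstein constraint.

Let us now describe the double configurations with $\chi=0$. The operator
$B_\perp$ is built from the projections of $b_{ik}$ orthogonal to $n$ by
means of the nondegenerate form $(K^i_i)^2-K_{ik}K^{ik}$. Therefore
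$T(0)\ne0$ exactly when $n$ and the six $b_{ik}$ are linearly independent.
In that case $B\ell=0$ implies $\ell\cdot b_{ik}=0$. By (\ref{ell}), the
hyperplane $W$ is then non-null and $w$ is proportional to $\ell$.

Conversely, let $n$ be any nondegenerate solution with $\chi=0$, and let $W$
be non-null. Then $p=Bn$, so $\psi=0$ and $n=m+sw$ with $s\ne0$. We choose
the sign of $w$ so that $s>0$. The unit solutions of $p=Bn$ are
\begin{equation}\label{npm}
n_\pm=m\pm sw,\qquad s=\sqrt{\zeta(1-m^2)} .
\end{equation}
Both are nondegenerate and have $\chi=0$, so the configuration is double.
(For timelike $w$ they have opposite time orientations.)

For nearby data with $\psi=0$, the vectors (\ref{npm}) are stationary points
with $\la=0$. By uniqueness they are the ones that define $H^\pm$.
Substituting them into (\ref{H}) gives $H^\pm=\mathcal H^0$ at $\psi=0$.
Moreover, (\ref{uC}) gives
$\dd H^\pm/\dd\psi=\zeta\,n_\pm\cdot w=\pm s$ there. Consequently
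\begin{equation}\label{Hpm}
H^\pm=\mathcal H^0+s_\pm\psi,\qquad s_\pm\big|_{\psi=0}=\pm s\ne0,
\end{equation}
with smooth $s_\pm$. Thus the pair $H^+,H^-$ is locally equivalent to the
pair $\mathcal H^0,\psi$.

It remains to compute their bracket. Let $\psi=0$, and put $\ep=\si n_+$ and
$\ep'=\ga w$. Then
\begin{equation}\label{mix}
\{H^+_\si,\psi_\ga\}=\int d^3x\,
\bigl(\ga\,\delta_\ep\psi-\si\,\delta_{\ep'}H^+\bigr).
\end{equation}
Varying $w\cdot b_{ik}=0$ with the help of (\ref{var}), we get
$b_{ik}\cdot\delta_\ep w=-w\cdot\na_i\na_k\ep$. Hence
\begin{equation}\label{v1}
\delta_\ep\psi=-\Phi^i\,w\cdot\na_i\ep+2\pi^{ik}\,w\cdot\na_i\na_k\ep .
\end{equation}
The displacement $\ep'$ leaves $g_{ik}$ unchanged, and by (\ref{gc}) it also
leaves $\beta$ unchanged. For it, $\delta_{\ep'}b_{ik}=\na_i\na_k\ep'$.
From $p=Bn_\pm$ and (\ref{dec}) we have
\begin{equation}\label{nY}
n_\pm\cdot Y^{ik}=-2\pi^{ik}.
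\end{equation}
By stationarity we may vary (\ref{H}) at fixed $n_+$, which gives
\begin{equation}\label{v2}
\delta_{\ep'}H^+=-\Phi^i\,n_+\cdot\na_i\ep'
+2\pi^{ik}\,n_+\cdot\na_i\na_k\ep' .
\end{equation}
No terms are omitted in (\ref{v1}) or (\ref{v2}). In terms of
$J_i=\ep\cdot\na_i\ep'-\ep'\cdot\na_i\ep$, the integrand of (\ref{mix}) is
$\Phi^iJ_i-2\pi^{ik}\na_kJ_i$. Therefore
\begin{equation}\label{Hpsi}
\{H^+_\si,\psi_\ga\}=\int d^3x\,\Psi^iJ_i .
\end{equation}

By (\ref{Hpm}), $H^-=H^++(s_--s_+)\psi$. At a double configuration with
$\chi=0$ we have $\Phi_i=\psi=0$, so (\ref{HH}) and (\ref{Hpsi}) give
\begin{equation}\label{final}
\begin{split}
\{H^+_\si,H^-_\ga\}=-2\int d^3x\,\Psi^i\Bigl[&\zeta s^2\,\omega_i\\
&+\si\ga\bigl(n_+\cdot\na_i(sw)-sw\cdot\na_in_+\bigr)\Bigr].
\end{split}
\end{equation}
This vanishes if $\Psi^i=0$. Conversely, suppose that it vanishes for all
test functions. Antisymmetrizing in $\si$ and $\ga$ and taking $\ga=x^k\si$,
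we get $\int d^3x\,s^2\si^2\Psi^k=0$ for every $\si$, so $\Psi^k=0$. By
(\ref{nY}), on $\Phi_i=0$ the equations $\Psi^k=0$ are the last three
Einstein constraints (\ref{einst}).

This proves the third result. \emph{Nondegenerate Einsteinian data with
non-null $W$ lie on a self-intersection of the constraint surface of the full
theory. At any double configuration, the bracket $\{H^+_\si,H^-_\ga\}$
vanishes for all test functions if and only if the four Einstein constraints
hold. Near such a configuration the equations}
\begin{equation}\label{equiv}
\Phi_i=0,\qquad H^+=H^-=0,\qquad \{H^+,H^-\}=0
\end{equation}
\emph{are equivalent to the eight constraints (\ref{eight}) of RT-GR.}
Since these constraints are first class \cite{ps}, further brackets give no
new conditions.

Thus both canonical formalisms come from the single polynomial
(\ref{Delta}), which answers the question of \cite{pz}. On the smooth part of
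its zero set the motion is generated by the explicit Hamiltonian (\ref{gen}).
RT-GR is the part of the self-intersection that is preserved by the evolution
for an arbitrary lapse. For degenerate data, $T(\chi)=0$, we have proved that
the brackets vanish but make no claim about the evolution. Because $\Delta$
is polynomial in the momenta, it can serve as the starting point for a
Wheeler-DeWitt equation without auxiliary fields. Operator ordering and
regularization in such an equation require a separate study.

\end{document}
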